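\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand\kk{\mathbf{k}}
\newcommand\X{\mathbf{X}}
\newcommand\Y{\mathbf{Y}}
\newcommand\Z{\mathbf{Z}}
\newcommand\bL{\mathbf{L}}
\newcommand\Map{\mathbf{Map}}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\TT{\mathbb{T}}
\newcommand\LL{\mathbb{L}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}

\title{Lagrangian structures on mapping stacks \\ via the Hurewicz map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We give an elementary proof of Calaque's theorem that restriction to the boundary of a relatively
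oriented stack is a Lagrangian morphism of derived mapping stacks \cite{Cal}.

\medskip

We treat a $2$-form as a function of two tangent vectors, forget that it is bilinear, and read off its non-degeneracy through the
Hurewicz map. The theorem becomes a comparison of two descriptions of one diagram of spaces. Duality is needed only over the base
field, and the theorem of Pantev--To\"en--Vaqui\'e--Vezzosi on mapping stacks \cite{PTVV} is obtained as a special case.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Previous works}

\subsubsection*{Transgression, without and with boundary}

Let $(\Y,\omega)$ be an $n$-symplectic derived stack. Building on \cite{AKSZ}, Pantev, To\"en, Vaqui\'e and Vezzosi showed that a
$d$-orientation on $\Upsilon$ makes $\Map(\Upsilon,\Y)$ an $(n-d)$-symplectic stack \cite[Theorem 2.5]{PTVV}. Calaque proved that a
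relative orientation on $\Upsilon\to\Sigma$ makes $\Map(\Sigma,\Y)\to\Map(\Upsilon,\Y)$ Lagrangian \cite[Theorem 2.9]{Cal}.
Calaque, Haugseng and Scheimbauer extended this to iterated cospans \cite{CHS}, and Calaque and Safronov developed the construction
for non-geometric stacks \cite{CS}.

\subsubsection*{The known argument}

The proofs known to us follow the method of \cite{PTVV}. They work over an arbitrary cdga $A$ and rest on three ingredients:
\begin{enumerate}
\item the computation of the tangent complex of a mapping stack, as an $A$-module;
\item the identification of the transgressed form with a cup product, as an $A$-bilinear pairing, compatibly with restriction to the
boundary and with the null-homotopy;
\item duality for perfect complexes on $\Sigma\times\Spec A$.
\end{enumerate}
The printed proof in \cite{Cal} is brief because it takes these as given and quotes \cite[Theorem 2.5]{PTVV}. The third ingredient
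is in fact more than is assumed there, since \cite[Definition 2.8]{Cal} only concerns perfect complexes on $\Sigma$. In
\cite[Definition 2.4]{PTVV} duality is required after every base change, and in \cite[Definition 2.19]{CS} the condition without
base change is called a weak orientation.

\subsection*{Motivation and main result}

We prove Calaque's theorem under exactly the hypotheses stated in \cite{Cal} (see Theorem \ref{thm-main}):
\begin{quote}
\emph{A boundary structure on $\Upsilon\to\Sigma$ induces an isotropic structure on $\Map(\Sigma,\Y)\to\Map(\Upsilon,\Y)$.
If the former is non-degenerate, the latter is Lagrangian.}
\end{quote}
For manifolds, the transgressed form needs no computation. A tangent vector to the mapping space is a family $u=(u_s)$ of tangent
vectors to the target, and the form is the function $(u,v)\mapsto\int\omega(u_s,v_s)$. The same is true for derived stacks, almost by
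definition, as long as one speaks of \emph{spaces} of tangent vectors and of \emph{functions} on them. Ingredients 1 and 2 promote
this to a statement about modules and bilinear maps.

Our observation is that the promotion is unnecessary. A pairing of finite-dimensional vector spaces is perfect when every non-zero
vector pairs non-trivially with some vector, and this condition mentions neither sums nor scalars. Claim \ref{cl-hur} is the
corresponding statement for complexes and null-homotopies. It is a statement over a field, so we apply it at closed points. This
also removes ingredient 3.

\medskip

The other ideas are borrowed. The integration map is that of \cite{PTVV}, and the isotropic structure is that of \cite{Cal}.
Forms are regarded as maps to a classifying stack as in \cite{PTVV,Saf,CHS}. Viewing them as functions on maps out of an infinitesimal
point is classical; see \cite{KS} and \cite[Remark 1.1]{Cal}. The passage from a residue field to the base field is Scharlau's
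transfer \cite{Sch}.

\subsection*{Description of the paper}

Section 1 recalls the definitions needed to state the theorem. Section 2 proves two short claims, neither of which involves mapping
stacks. Section 3 deduces the theorem.

\subsubsection*{Notation}

\begin{itemize}
\item $\kk$ is a field of characteristic zero, and an \emph{algebra} is a connective cdga over $\kk$. Limits, fibers, tensor products
and commutative diagrams are meant in the $\infty$-categorical sense.
\item $|V|$ is the pointed space underlying a complex $V$, so that $\pi_p|V|=H^{-p}(V)$. The cofiber of $U\to V$ is written $V/U$.
\item As in \cite{Cal}, derived Artin stacks are locally of finite presentation, so their cotangent complexes are perfect.
For $z\in\Z(R)$ we put $\TT_z\Z:=z^*\TT_\Z$.
\item For a derived stack $S$, $\lim_s$ is the limit over all affine points $s:\Spec B\to S$. Thus
$$
\Gamma(S,E)=\lim_s s^*E\,,\qquad \OO(S):=\Gamma(S,\OO_S)=\lim_sB\,,\qquad \Map(S,\Y)(A)=\lim_s\Y(B\otimes A)\,.
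$$
In each case, pulling back along $f:S'\to S$ amounts to restricting a family to the points $f\circ s'$.
\end{itemize}

\section{Recollection on Lagrangian structures and orientations}

\subsection{Isotropic and Lagrangian structures}

\begin{Def}
An \emph{isotropic square} of degree $m$, over a field or over a stack, consists of a map $r:U\to V$ of perfect complexes and a
commutative square
$$
\xymatrix@R=1.5em{
U\otimes U \ar[r]\ar[d]_{r\otimes r} & 0 \ar[d] \\
V\otimes V \ar[r] & \OO[m]\,.}
$$
It induces a pairing $\lambda:(V/U)\otimes U\to\OO[m]$. It is \emph{non-degenerate} if $\lambda$ identifies $V/U$ with $U^\vee[m]$,
that is, if $U\to V\to U^\vee[m]$ is a fiber sequence.
\end{Def}
Shifting $U$ and $V$ by $a$ turns an isotropic square $P$ into a square $P[a]$ of degree $m+2a$. This does not affect non-degeneracy.

\medskip

For an algebra $A$, let $\Omega^2(A):=\wedge^2\LL_A$ and let $\Omega^{2,cl}(A)\to\Omega^2(A)$ be the complex of closed $2$-forms. It is
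the product totalization of the part of weight at least $2$ in the de Rham algebra $DR(A)$. For a complex $V$ we consider the functor
$$
\cA(V):A\longmapsto\big|V\otimes\Omega^{2,cl}(A)\big|\,.
$$
A \emph{closed $2$-form} of degree $m$ on a derived stack $\X$ is a map $\alpha:\X\to\cA(\kk[m])$. The space
$\mathbb{I}\mathrm{sot}(g,\alpha)$ of \emph{isotropic structures} on $g:\bL\to\X$ is the space of null-homotopies of $\alpha\circ g$.

On a derived Artin stack, pull-back to affine points identifies sections of $\wedge^2\LL[m]$ with compatible families of points of
$|\Omega^2(A)[m]|$ \cite[Proposition 1.14]{PTVV}. Non-degeneracy is defined through this identification. If $\X$ and $\bL$ are Artin,
$\alpha$ gives a pairing on $\TT_\X$, and an isotropic structure gives an isotropic square on $\TT_\bL\to g^*\TT_\X$. The form is
\emph{$m$-symplectic} if the pairing is non-degenerate. The isotropic structure is \emph{Lagrangian} if moreover the square is
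non-degenerate.

\subsection{Transgression}

Let $S$ be $\OO$-compact \cite[Definition 2.1]{PTVV}. We use only the following part of that condition: $\Gamma(S,-)$ preserves
colimits and perfect complexes. In particular $\OO(S)$ is perfect, and $\lim_s(B\otimes V)=\OO(S)\otimes V$ for every complex $V$.

The projection $\LL_{B\otimes A}\to\LL_{B\otimes A/B}=B\otimes\LL_A$ induces a map
$$
\kappa:DR(B\otimes A)\longrightarrow B\otimes DR(A)\,.
$$
Taking the limit over $s$ in each weight and totalizing gives $\lim_s\Omega^{2,cl}(B\otimes A)\to\OO(S)\otimes\Omega^{2,cl}(A)$.
A closed $2$-form $\omega$ of degree $n$ on $\Y$ therefore defines a map
\begin{equation}\label{eq-tau}
\tau_S:\Map(S,\Y)\longrightarrow\cA\big(\OO(S)[n]\big)\,,\qquad (w_s)_s\longmapsto\big(\kappa(w_s^*\omega)\big)_s\,,
\end{equation}
which is natural in $S$. Its composite with a class $[S]:\OO(S)\to\kk[-d]$ is the form $\int_{[S]}ev_S^*\omega$. This is the
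definition of \cite[\S2.1]{PTVV}, written on $A$-points.

\subsection{Orientations and boundary structures}

Let $f:\Upsilon\to\Sigma$ be a morphism of $\OO$-compact stacks, and fix $[\Upsilon]:\OO(\Upsilon)\to\kk[-d]$. We use the definitions of
\cite{Cal}. The class $[\Upsilon]$ is a \emph{$d$-orientation} if the induced map
$\Gamma(\Upsilon,E^\vee)\to\Gamma(\Upsilon,E)^\vee[-d]$ is an equivalence for every perfect $E$ on $\Upsilon$.
The space $\mathbb{B}\mathrm{nd}(f,[\Upsilon])$ of \emph{boundary structures} is the space of null-homotopies $\gamma$ of
$\OO(\Sigma)\to\OO(\Upsilon)\to\kk[-d]$. Such a $\gamma$ is \emph{non-degenerate} if it makes
\begin{equation}\label{eq-dual}
\Gamma(\Sigma,E^\vee)\longrightarrow\Gamma(\Upsilon,f^*E^\vee)\longrightarrow\Gamma(\Sigma,E)^\vee[-d]
\end{equation}
a fiber sequence for every perfect $E$ on $\Sigma$.

\section{Pairings and forms as functions}

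\subsection{Non-degeneracy can be read on spaces}

Applying the lax monoidal functor $|-|$ to an isotropic square over $\kk$ gives a pointed map $|U|\to|V|$ and a commutative square
of spaces
$$
\xymatrix@R=1.5em{
|U|\times|U| \ar[r]\ar[d] & {\ast} \ar[d] \\
|V|\times|V| \ar[r] & |\kk[m]|\,.}
$$
We call these data the \emph{shadow} of the square. An equivalence of shadows is an equivalence between the pointed maps under which
the two squares are homotopic. It need not come from a map of complexes.

\begin{Claim}\label{cl-hur}
Consider isotropic squares over $\kk$ of degree $m\geq0$ for which $U$ and $V$ have cohomology in negative degrees only.
Whether such a square is non-degenerate depends only on its shadow.
\end{Claim}
\begin{proof}
Since $|\kk[m]|$ is an Eilenberg--MacLane space, the shadow defines a class $\theta\in H^m(|V|^2,|U|^2;\kk)$. Let $p,q\geq1$ with
$p+q=m$, take
$$
u\in H^{-p}(V/U)=\pi_p(|V|,|U|)\qquad\text{and}\qquad v\in H^{-q}(U)=\pi_q|U|\,,
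$$
and let $[u]$, $[v]$ be their Hurewicz images. The functor $|-|$ is right adjoint to the functor $C_*$ of chains with coefficients in
$\kk$. By construction, the restriction of $\theta$ to $C_*(|V|,|U|)\otimes C_*(|U|)$ is $\lambda$ composed with the counits. The
counits send $[u]$ to $u$ and $[v]$ to $v$, so
$$
\lambda(u,v)=\theta\big([u]\times[v]\big)\,.
$$
Hence the shadow determines $\lambda$ as a function on these pointed sets. All cohomology is finite-dimensional, so the square is
non-degenerate exactly when every $u\neq0$ pairs non-trivially with some $v$, and every $v\neq0$ with some $u$.
\end{proof}

\subsection{Evaluating a form on two tangent vectors}

Fix an even integer $a\geq0$. Let $\Z$ be a derived Artin stack and $z\in\Z(R)$. For a connective $R$-module $N$, the projection from
the trivial square-zero extension $R\oplus N$ to $N$ is a derivation, so it defines $\partial:\LL_{R\oplus N}\to N$.
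The defining property of $\LL_\Z$ \cite[\S1.4.1]{HAG} is that $w\mapsto\partial\circ dw$ identifies the extensions
$w\in\Z(R\oplus N)$ of $z$ with the maps $z^*\LL_\Z\to N$.

Write $D_z\Z$ for the pointed space of extensions of $z$ to $R\oplus R[a]$, and put $R_\epsilon:=R\oplus R[a]^{\oplus2}$.
Then $D_z\Z=|\TT_z\Z[a]|$, and the two projections $R_\epsilon\to R\oplus R[a]$ identify the space of extensions of $z$ to
$R_\epsilon$ with $(D_z\Z)^2$. Define
$$
c_R:\Omega^2(R_\epsilon)\xrightarrow{\ \wedge^2\partial\ }\wedge^2_R\big(R[a]\oplus R[a]\big)\longrightarrow R[a]\otimes_RR[a]=R[2a]\,,
$$
where the second map takes the mixed component. Informally, $c_R$ is the coefficient of $d\epsilon_1\wedge d\epsilon_2$ at $\epsilon=0$.

\begin{Claim}\label{cl-eval}
\emph{(i)} Let $\alpha$ be a $2$-form on $\Z$. For $w=(u,v)\in(D_z\Z)^2$ we have $c_R(w^*\alpha)=\alpha_z(u,v)$, naturally in
$(\Z,\alpha,R,z,w)$.

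\emph{(ii)} We have $c_{B\otimes R}=(\id_B\otimes c_R)\circ\kappa$, naturally in the algebra $B$.
\end{Claim}
\begin{proof}
Both identities come from applying the functor $\wedge^2$ to a natural factorization and taking the mixed component.
For (i), the map $(u,v):z^*\LL_\Z\to R[a]^{\oplus2}$ is $\partial\circ dw$, and $w^*\alpha=(\wedge^2dw)(\alpha)$.
For (ii), the derivation $\partial$ of $(B\otimes R)_\epsilon=B\otimes R_\epsilon$ is the $B$-linear extension of that of
$R_\epsilon$. It is therefore the projection $\LL_{B\otimes R_\epsilon}\to B\otimes\LL_{R_\epsilon}$ followed by $\id_B\otimes\partial$.
\end{proof}

\section{Lagrangian structures on mapping stacks}

\begin{Thm}[\cite{Cal}, Theorem 2.9]\label{thm-main}
Let $(\Y,\omega)$ be an $n$-symplectic derived Artin stack. Let $f:\Upsilon\to\Sigma$ be a morphism of $\OO$-compact derived stacks,
with a $d$-orientation $[\Upsilon]$ on $\Upsilon$. Suppose that $\bL:=\Map(\Sigma,\Y)$ and $\X:=\Map(\Upsilon,\Y)$ are derived Artin
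stacks, and let $rest:\bL\to\X$ be the restriction. Then $\int_{[\Upsilon]}ev_\Upsilon^*\omega$ is $(n-d)$-symplectic, and there is a map
$$
\mathbb{B}\mathrm{nd}(f,[\Upsilon])\longrightarrow\mathbb{I}\mathrm{sot}\Big(rest,\int_{[\Upsilon]}ev_\Upsilon^*\omega\Big)
$$
under which non-degenerate boundary structures become Lagrangian structures.
\end{Thm}

\begin{proof}
\emph{Step 1: the map.} A boundary structure $\gamma$ fills the right square of the diagram
\begin{equation}\label{eq-main}
\vcenter{\xymatrix@R=1.7em@C=3.5em{
\bL \ar[r]^-{\tau_\Sigma}\ar[d]_{rest} & \cA\big(\OO(\Sigma)[n]\big) \ar[r]\ar[d] & {\ast} \ar[d] \\
\X \ar[r]^-{\tau_\Upsilon} & \cA\big(\OO(\Upsilon)[n]\big) \ar[r]^-{[\Upsilon]} & \cA\big(\kk[n-d]\big)\,,}}
\end{equation}
and the left square commutes by naturality of $\tau$. We send $\gamma$ to the outer rectangle, which is an isotropic structure.
From now on $\gamma$ is non-degenerate.

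\medskip

\emph{Step 2: two isotropic squares over $\kk$.} We must show that the cofiber of $rest^*\TT_\X/\TT_\bL\to\LL_\bL[n-d]$ vanishes.
It is enough to do so at points $x\in\bL(K)$ with $K$ a finite field extension of $\kk$. Indeed, if this perfect complex is non-zero
on a smooth chart $\Spec A$, its top cohomology is a non-zero finitely generated module over the finite type algebra $H^0(A)$, and
Nakayama's lemma shows that it survives at a closed point.

Fix such a point $x=(x_s)_s$, with $x_s\in\Y(B\otimes K)$, and write $x$ also for its image in $\X$. Choose a non-zero $\kk$-linear
map $t:K\to\kk$. It identifies $K$ with its $\kk$-linear dual. So a perfect $B\otimes K$-module is perfect over $B$, and
$\id_B\otimes t$ identifies its duals over $B\otimes K$ and over $B$. We use this twice.
\begin{itemize}
\item The isotropic structure gives an isotropic square over $K$ on $\TT_x\bL\to\TT_x\X$. Composing with $t$ gives a square $P$ over
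$\kk$, and it suffices to prove that $P$ is non-degenerate.
\item The $B$-modules $s^*E:=\TT_{x_s}\Y$ form a perfect complex $E$ on $\Sigma$, and the pairings
$b_s:=(\id_B\otimes t)\circ\omega_{x_s}$ form a non-degenerate pairing $b:E\otimes E\to\OO_\Sigma[n]$.
\end{itemize}
Let $Q$ be the outer rectangle of the following diagram, whose right square is $\gamma$:
\begin{equation}\label{eq-Q}
\vcenter{\xymatrix@R=1.7em@C=3.5em{
\Gamma(\Sigma,E)^{\otimes2} \ar[r]^-{b}\ar[d] & \OO(\Sigma)[n] \ar[r]\ar[d] & 0 \ar[d] \\
\Gamma(\Upsilon,f^*E)^{\otimes2} \ar[r]^-{b} & \OO(\Upsilon)[n] \ar[r]^-{[\Upsilon]} & \kk[n-d]\,.}}
\end{equation}
Under $b:E\simeq E^\vee[n]$, the sequence attached to $Q$ is the shift by $n$ of \eqref{eq-dual}. Hence $Q$ is non-degenerate.

\medskip

\emph{Step 3: the two squares have the same shadow.} Choose the even integer $a\geq0$ so large that Claim \ref{cl-hur} applies to
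$P[a]$ and $Q[a]$. Evaluate \eqref{eq-main} on $K_\epsilon$, restrict to extensions of $x$, and apply $t\circ c_K$ to underlying
$2$-forms. The result is a diagram of spaces
\begin{equation}\label{eq-spaces}
\vcenter{\xymatrix@R=1.7em@C=3.5em{
(D_x\bL)^2 \ar[r]\ar[d] & |\OO(\Sigma)[n+2a]| \ar[r]\ar[d] & {\ast} \ar[d] \\
(D_x\X)^2 \ar[r] & |\OO(\Upsilon)[n+2a]| \ar[r]^-{[\Upsilon]} & |\kk[n-d+2a]|\,.}}
\end{equation}
By Claim \ref{cl-eval}(i), applied to $\bL\to\X$, its outer rectangle is the shadow of $P[a]$.

On the other hand, an extension of $x$ is a family of extensions of the $x_s$. Thus
$$
D_x\bL=\lim_sD_{x_s}\Y=\lim_s|s^*E[a]|=|\Gamma(\Sigma,E)[a]|
$$
as pointed spaces. By \eqref{eq-tau}, the top left arrow of \eqref{eq-spaces} sends $w=(u,v)$ to the family
$$
(\id_B\otimes tc_K)\,\kappa(w_s^*\omega)=(\id_B\otimes t)\,c_{B\otimes K}(w_s^*\omega)=b_s(u_s,v_s)\,.
$$
The first equality is Claim \ref{cl-eval}(ii), and the second is Claim \ref{cl-eval}(i) for $\Y$. These identifications are natural
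in $s$, and the bottom row is obtained by restricting all families along $f$. So they identify the whole left square of
\eqref{eq-spaces} with the square of spaces underlying the (shifted) left square of \eqref{eq-Q}. The right squares are both given
by $\gamma$.

The outer rectangle of \eqref{eq-spaces} is therefore also the shadow of $Q[a]$. By Claim \ref{cl-hur}, $P$ is non-degenerate.

\medskip

\emph{Step 4: the form on $\X$.} So far we have not used that $[\Upsilon]$ is an orientation. Apply Steps 1--3 to
$\emptyset\to\Upsilon$, with $d-1$ in place of $d$. A null-homotopy of a composite $U\to0\to W[1]$ is a map $U\to W$, and it gives a
fiber sequence exactly when this map is an equivalence. Hence the orientation $[\Upsilon]$ is a non-degenerate boundary structure
on $\emptyset\to\Upsilon$. The resulting isotropic structure on $\X\to\ast$ is the form $\int_{[\Upsilon]}ev_\Upsilon^*\omega$, and its
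non-degeneracy says that $\TT_\X\to\LL_\X[n-d]$ is an equivalence.
\end{proof}

\begin{Rem}
Composed with $[\Upsilon]$, the left square of \eqref{eq-main} is the identity
$rest^*\int_{[\Upsilon]}ev_\Upsilon^*\omega=\int_{f_*[\Upsilon]}ev_\Sigma^*\omega$ of \cite[Claim 2.7]{Cal}, written on $A$-points.
The Lagrangian structure obtained here is therefore Calaque's. Step 4 reproves \cite[Theorem 2.5]{PTVV} over a field, using the
observation of \cite[Example 2.3]{Cal} that symplectic structures are Lagrangian structures over a point.
\end{Rem}

\section*{Concluding remarks}
\addcontentsline{toc}{section}{Concluding remarks}

The shift $a$ and the Hurewicz map are the two corrections that the argument for manifolds needs. The shift makes the derived
directions of a stack visible to $D_z$, and the Hurewicz map handles the stacky ones. For instance, take $\Z=BG$ with the
$2$-symplectic form attached to an invariant pairing on $\mathfrak g$, and $a=0$. The space $D_z\Z=|\mathfrak g[1]|$ is connected, so
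its points carry no information. The form defines a class in $H^2\big((D_z\Z)^2;\kk\big)$, whose value on the torus spanned by two
loops $u,v\in\mathfrak g$ is, up to sign, their pairing.

The base field and the finite presentation hypothesis, both standing assumptions in \cite{Cal}, are used in Claim \ref{cl-hur} and in
Step 2. We have not addressed the more general bases of \cite{CHS,CS}.

\end{document}
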